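\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathcal{S}^2}
\newcommand{\Ac}{\mathbf{A}^2}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\TV}{\operatorname{TV}}

\title{Backward SDEs with constrained jumps:\\
a short proof of existence and approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kharroubi, Ma, Pham and Zhang on the
existence, uniqueness and approximation by penalization of the minimal solution
to a backward stochastic differential equation with constrained jumps. The jump
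components converge because the post-jump values increase with the penalty. The
Brownian integrands form a Cauchy sequence by an interpolation inequality, which
follows from one application of It\^o's formula. The only result on backward
equations that we quote is the well-posedness of the unconstrained Lipschitz
equation.
\end{abstract}

\section{Introduction and summary}

Consider the backward stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
\begin{split}
Y_t={}&\xi+\int_t^T f(s,Y_s,Z_s)\,ds+K_T-K_t-\int_t^T\langle Z_s,dW_s\rangle\\
&-\int_t^T\!\!\int_E\bigl(U_s(e)-c(s,Y_{s-},Z_s,e)\bigr)\mu(ds,de),
\qquad 0\le t\le T,
\end{split}
\end{equation}
driven by a Brownian motion $W$ and a Poisson random measure $\mu$ of finite
intensity $\lambda(de)\,dt$, together with the constraint
\begin{equation}\label{cons}
h(U_t(e),e)\ge0,\qquad d\PP\otimes dt\otimes\lambda(de)\mbox{-a.e.}
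\end{equation}
The coefficients are Lipschitz, $h(\cdot,e)$ is nonincreasing, and the
nondecreasing process $K$ is part of the unknown. Kharroubi, Ma, Pham and Zhang
\cite{KMPZ} introduced this problem to represent solutions of quasi-variational
inequalities. Their main theorem \cite[Theorem 3.1]{KMPZ} says that if
\eqref{bsde}--\eqref{cons} has a solution, then it has a minimal one, which is
the limit of the solutions $(Y^n,Z^n,U^n,K^n)$ of penalized equations. We prove
this theorem in full. The application to quasi-variational inequalities in
\cite[Section 4]{KMPZ} starts from it and is not revisited here.

The difficulty is that $f$, $c$ and $h$ are nonlinear, so that one wants strong
convergence of $(Z^n,U^n)$, whereas the limit $K$ may jump and $(Y^n)$ need not
converge uniformly. In \cite{KMPZ} this is resolved by the method of Peng
\cite{Peng}. One first decomposes $Y=\lim Y^n$ by weak compactness. One then
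covers most of $[0,T]$ by stochastic intervals on which the jumps of $K$ are
small, estimates $|Y^n-Y|^2$ on each interval with the help of predictable
projections, and deduces convergence in measure.

We replace this construction by two observations. The first concerns the jump
size $V^n=U^n-c(\cdot,Y^n_-,Z^n,\cdot)$. The computation which shows that $Y^n$
increases with $n$ also shows that the \emph{post-jump value}
$Y^n_{t-}+V^n_t(e)$ increases with $n$. Thus $V^n$ is a difference of two
monotone sequences, and converges by dominated convergence. The second is the
inequality
\begin{equation}\label{key}
\Bigl(\E\int_0^T|Z^n_s-Z^m_s|\,ds\Bigr)^2
\le C\Bigl(\E\int_0^T|Y^n_s-Y^m_s|^2\,ds\Bigr)^{1/2},
\end{equation}
obtained from It\^o's formula for a primitive of $\arctan(x/\varepsilon)$. Strong
convergence is therefore known before $K$ is constructed, and the jumps of $K$
are never estimated. The proof introduces no stopping times, projections or
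changes of measure, and does not need the Meyer--Zheng compactness theorem used
in \cite{KMPZ}.

The later treatments of the nonlinear problem that we know all keep Peng's
method. Elie and Kharroubi \cite{EK} adapt his monotonic limit theorem to jumps,
Kharroubi and Pham \cite{KP} quote the version of Essaky \cite{Essaky}, and
further versions are proved in \cite{CCP,DL}. The survey of Fuhrman
\cite{Fuhrman} gives a simplified account for a generator independent of $(y,z)$.
Bouchard, Possama\"i and Tan \cite{BPT} decompose nonlinear supermartingales by
means of reflected BSDEs; such a decomposition does not by itself give the
convergence of $(Z^n,U^n)$.

Several of our ingredients are borrowed. The penalization, the variable $V^n$ and
the uniqueness argument come from \cite{KMPZ}. The way we obtain the uniform
bound on $Z^n$ and the right-continuity of $Y$ is Peng's \cite{Peng}. Comparison
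by means of $(x^+)^2$ is classical, see \cite{EKPPQ}, and for comparison with
jumps see \cite{BBP,Royer,QS}. The proof of \eqref{key} is a probabilistic form
of an idea of Boccardo and Gallou\"et \cite{BG} and Boccardo and Murat \cite{BM}:
when the data of a PDE are bounded only as measures, one controls gradients by
testing against a bounded increasing function of the solution, or of a difference
of solutions. Convex combinations were used to construct minimal supersolutions
by Drapeau, Heyne and Kupper \cite{DHK}.

Section \ref{sec2} sets out the problem and the special case of nonpositive
jumps. Section \ref{sec3} proves one lemma for each of the two observations, and
then the theorem.

\section{BSDEs with constrained jumps}\label{sec2}

\subsection{General formulation}

Fix $T>0$ and a compact set $E\subset\R^q$. On a complete probability space
$(\Omega,\mathcal F,\PP)$, let $W$ be a $d$-dimensional Brownian motion and $\mu$
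an independent Poisson random measure on $\R_+\times E$ with intensity
$\lambda(de)\,dt$, where $\lambda(E)<\infty$. Put
$\tilde\mu=\mu-\lambda(de)\,dt$, and let $\mathbb F=(\mathcal F_t)$ be the
augmented filtration of $(W,\mu)$. A function of $(\omega,t)$ and of further
variables is called predictable if it is measurable for the product of the
predictable and Borel $\sigma$-fields. Integrals $\int_t^T$ are over $(t,T]$.

We write $\|\cdot\|_p$ for the $L^p$ norm with respect to $\PP$, $d\PP\otimes dt$
or $d\PP\otimes dt\otimes\lambda(de)$, according to the argument, and
$|\cdot|_\lambda$ for the norm of $L^2(\lambda)$. All these measures are finite.
The spaces are those of \cite{KMPZ}:
\begin{itemize}
\item $\Sc$ consists of the c\`adl\`ag adapted real processes with
$\|Y\|_{\Sc}:=\|\sup_t|Y_t|\|_2<\infty$, and $\Ac$ of the nondecreasing
$K\in\Sc$ with $K_0=0$;
\item $\LL^p_{\mathbb F}(0,T)$, $\LL^p(W)$ and $\LL^p(\tilde\mu)$ consist,
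respectively, of the measurable adapted real processes, the predictable
$\R^d$-valued processes and the predictable real fields $U_t(e)$ with finite norm
$\|\cdot\|_p$.
\end{itemize}

The data satisfy the following conditions throughout, for some constant $k$.
\begin{itemize}
\item[(i)] $\xi$ is $\mathcal F_T$-measurable and $\|\xi\|_2<\infty$.
\item[(ii)] $f(t,y,z)$ and $c(t,y,z,e)$ are predictable and $k$-Lipschitz in
$(y,z)\in\R\times\R^d$, and
$\|f(\cdot,0,0)\|_2+\|c(\cdot,0,0,\cdot)\|_2<\infty$.
\item[(iii)] $h(u,e)$ is measurable, nonincreasing and $k$-Lipschitz in $u$, and
$\int_E|h(0,e)|\lambda(de)<\infty$.
\end{itemize}
This includes the Markovian data $g(X_T)$, $f(X_{t-},y,z)$, $c(X_{t-},y,z,e)$ of
\cite{KMPZ}, where $g,f,c$ have linear growth and $\E\sup_t|X_t|^2<\infty$.

A \emph{solution} is a quadruple
$(Y,Z,U,K)\in\Sc\times\LL^2(W)\times\LL^2(\tilde\mu)\times\Ac$ satisfying
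\eqref{bsde}--\eqref{cons}; its last component need not be predictable. It is
\emph{minimal} if $Y\le\tilde Y$ for every solution
$(\tilde Y,\tilde Z,\tilde U,\tilde K)$. We keep the labels of \cite{KMPZ} for
the hypotheses.
\begin{itemize}
\item[(H2)] Problem \eqref{bsde}--\eqref{cons} has at least one solution.
\end{itemize}

We record two facts of stochastic calculus. First, integrals of a nonnegative
predictable field against $\mu$ and against $\lambda(de)\,ds$ have the same
expectation, and the isometry for $\tilde\mu$ gives
\begin{equation}\label{mu}
\Bigl\|\int_0^T\!\!\int_E|V_s(e)|\,\mu(ds,de)\Bigr\|_2
\le\bigl(1+\sqrt{T\lambda(E)}\bigr)\|V\|_2,\qquad V\in\LL^2(\tilde\mu).
\end{equation}
Integrals against $\mu$ can thus be treated as terms of finite variation. Second,
let
\begin{equation}\label{semi}
D_t=D_0+A_t+\int_0^t\langle\zeta_s,dW_s\rangle,\qquad
D\in\Sc,\quad\zeta\in\LL^2(W),\quad\|\TV(A)\|_2<\infty,
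\end{equation}
where $A$ is adapted and c\`adl\`ag, with total variation $\TV(A)$ on $[0,T]$ and
continuous part $A^c$. If $\phi\in C^2(\R)$ has a bounded second derivative, then
It\^o's formula gives
\begin{equation}\label{ito}
\begin{split}
\E[\phi(D_T)-\phi(D_t)]=\E\Bigl[&\int_t^T\phi'(D_s)\,dA^c_s
+\frac12\int_t^T\phi''(D_s)|\zeta_s|^2\,ds\\
&+\sum_{t<s\le T}\bigl(\phi(D_s)-\phi(D_{s-})\bigr)\Bigr],
\end{split}
\end{equation}
the Brownian integral being a martingale because $\sup_s|\phi'(D_s)|$ is square
integrable. The formula also holds for $\phi(x)=(x^+)^2$ with
$\phi''(x)=2\cdot\mathbf 1_{\{x>0\}}$: approximate $\phi''$ by $2\min(1,jx^+)$,
$j\to\infty$, and use dominated convergence.

\subsection{The case of nonpositive jumps}\label{secneg}

Let $h(u,e)=-u$, and consider the equation, for
$(Y,Z,\bar K)\in\Sc\times\LL^2(W)\times\Ac$,
\begin{equation}\label{neg}
\begin{split}
Y_t={}&\xi+\int_t^Tf(s,Y_s,Z_s)\,ds+\bar K_T-\bar K_t
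-\int_t^T\langle Z_s,dW_s\rangle\\
&+\int_t^T\!\!\int_Ec(s,Y_{s-},Z_s,e)\,\mu(ds,de),\qquad0\le t\le T.
\end{split}
\end{equation}
Minimality is defined as before, and the corresponding hypothesis is:
\begin{itemize}
\item[(H1)] Equation \eqref{neg} has at least one solution.
\end{itemize}
If $(Y,Z,\bar K)$ solves \eqref{neg}, then $(Y,Z,0,\bar K)$ solves
\eqref{bsde}--\eqref{cons}. Conversely, if $(Y,Z,U,K)$ solves
\eqref{bsde}--\eqref{cons}, then $U\le0$, so that by \eqref{mu} the process
\begin{equation}\label{Kbar}
\bar K_t=K_t-\int_0^t\!\!\int_EU_s(e)\,\mu(ds,de)
\end{equation}
lies in $\Ac$, and $(Y,Z,\bar K)$ solves \eqref{neg}. The two problems therefore
have the same first components $Y$, and (H1) is equivalent to (H2). Moreover, in
\eqref{neg} the continuous martingale part of $Y$ determines $Z$, and the
equation then determines $\bar K$.

\section{Existence and approximation by penalization}\label{sec3}

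Let $h^-=\max(-h,0)$. For $n=0,1,\dots$, the $n$th penalized equation is
\eqref{bsde}, with unknown $(Y^n,Z^n,U^n)$ and with $K$ replaced by
\[
K^n_t=n\int_0^t\!\!\int_Eh^-(U^n_s(e),e)\,\lambda(de)\,ds.
\]
In the variable $V^n_s(e)=U^n_s(e)-c(s,Y^n_{s-},Z^n_s,e)$ it reads
\begin{equation}\label{pen}
Y^n_t=\xi+\int_t^TF_n(s,Y^n_s,Z^n_s,V^n_s)\,ds-\int_t^T\langle Z^n_s,dW_s\rangle
-\int_t^T\!\!\int_EV^n_s(e)\,\mu(ds,de),
\end{equation}
where $F_n(s,y,z,v)=f(s,y,z)+n\int_Eh^-\bigl(v(e)+c(s,y,z,e),e\bigr)\lambda(de)$.
Since $h^-(u,e)-h^-(u',e)\le k(u-u')^+$, there is a constant $L_n$ such that
\begin{equation}\label{lip}
F_n(s,y,z,v)-F_n(s,y',z',v')\le L_n\bigl(|y-y'|+|z-z'|+|(v-v')^+|_\lambda\bigr).
\end{equation}
A BSDE driven by $(W,\tilde\mu)$ has a unique solution in
$\Sc\times\LL^2(W)\times\LL^2(\tilde\mu)$ if its terminal value is square
integrable and its generator is predictable, uniformly Lipschitz on
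$\R\times\R^d\times L^2(\lambda)$ and square integrable at the origin; see
\cite[Lemma 2.4]{TL} or \cite[Theorem 2.1]{BBP}. Applied to the generator
$F_n-\int_Ev\,d\lambda$, this shows that \eqref{pen} has a unique solution. The
process $K^n$ is continuous and lies in $\Ac$.

\subsection{Comparison result}

Call $(\tilde Y,\tilde Z,\tilde V)\in\Sc\times\LL^2(W)\times\LL^2(\tilde\mu)$ an
\emph{$n$-supersolution} if it satisfies \eqref{pen} with
$\tilde K_T-\tilde K_t$ added to the right-hand side, for some $\tilde K\in\Ac$.
We need two examples. The triple $(Y^{n+1},Z^{n+1},V^{n+1})$ is an
$n$-supersolution, with $\tilde K=K^{n+1}/(n+1)$. And any solution
$(\tilde Y,\tilde Z,\tilde U,\tilde K)$ of \eqref{bsde}--\eqref{cons} gives an
$n$-supersolution for every $n$, with
$\tilde V=\tilde U-c(\cdot,\tilde Y_-,\tilde Z,\cdot)$, because its penalty
vanishes.

\begin{Lemma}\label{comp}
If $(\tilde Y,\tilde Z,\tilde V)$ is an $n$-supersolution, then
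$Y^n_t\le\tilde Y_t$ for all $t$, a.s., and
\[
Y^n_{t-}+V^n_t(e)\le\tilde Y_{t-}+\tilde V_t(e),\qquad
d\PP\otimes dt\otimes\lambda(de)\mbox{-a.e.}
\]
\end{Lemma}

\begin{proof}
Put $(D,\zeta,\eta)=(Y^n-\tilde Y,Z^n-\tilde Z,V^n-\tilde V)$ and
\[
\delta_s=F_n(s,Y^n_s,Z^n_s,V^n_s)-F_n(s,\tilde Y_s,\tilde Z_s,\tilde V_s),\qquad
\rho_s=|(D_{s-}+\eta_s)^+|_\lambda.
\]
Then $D_T=0$, and \eqref{semi} holds with
$A_t=-\int_0^t\delta_s\,ds+\tilde K_t+\int_0^t\int_E\eta_s(e)\mu(ds,de)$. Apply
\eqref{ito} to $\phi(x)=(x^+)^2$. Since $\phi$ and $\tilde K$ are nondecreasing,
the integral against $d\tilde K^c$ is nonnegative, and the sum of jumps is at
least
\[
\int_t^T\!\!\int_E\bigl(\phi(D_{s-}+\eta_s(e))-\phi(D_{s-})\bigr)\mu(ds,de).
\]
Replacing $\mu$ by its intensity under the expectation, we get
\begin{equation}\label{comp1}
\E\phi(D_t)+\E\int_t^T\bigl(\mathbf 1_{\{D_s>0\}}|\zeta_s|^2+\rho_s^2\bigr)ds
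\le\E\int_t^T\bigl(2D_s^+\delta_s+\lambda(E)\phi(D_s)\bigr)ds.
\end{equation}
When $D_s=D_{s-}>0$ we have $|\eta_s^+|_\lambda\le\rho_s$. Hence by \eqref{lip},
for almost every $s$,
\[
2D_s^+\delta_s\le2L_nD_s^+\bigl(D_s^++|\zeta_s|+\rho_s\bigr)
\le2(L_n+L_n^2)\phi(D_s)+\mathbf 1_{\{D_s>0\}}|\zeta_s|^2+\rho_s^2.
\]
Inserting this in \eqref{comp1} and using Gronwall's lemma gives $\E\phi(D_t)=0$
for every $t$, so $D\le0$ by right-continuity. The right-hand side of
\eqref{comp1} is then zero. Therefore $\rho=0$ a.e., which is the second
assertion.
\end{proof}

\subsection{Convergence of the penalized BSDEs}

The next lemma is about semimartingales and involves no BSDE. Its first
inequality will bound $(Z^n)$, and its second will show that $(Z^n)$ is a Cauchy
sequence.

\begin{Lemma}\label{interp}
Let $D$ be as in \eqref{semi}, and put $M=\|D\|_{\Sc}$ and $a=\|\TV(A)\|_2$. Then
\begin{align}
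\|\zeta\|_2^2&\le M^2+2Ma,\label{energy}\\
\|\zeta\|_1^2&\le2\pi\sqrt T\,(2M+a)\,\|D\|_2.\label{inter}
\end{align}
\end{Lemma}

\begin{proof}
If $\phi$ is convex, then $\phi(D_s)-\phi(D_{s-})\ge\phi'(D_{s-})\Delta A_s$, and
\eqref{ito} yields
\[
\frac12\,\E\int_0^T\phi''(D_s)|\zeta_s|^2\,ds
\le\E\Bigl[\phi(D_T)-\phi(D_0)+\sup_s|\phi'(D_s)|\,\TV(A)\Bigr].
\]
The choice $\phi(x)=x^2$ gives \eqref{energy}. Next let $\varepsilon>0$ and take
$\phi'(x)=\arctan(x/\varepsilon)$. Since $|\phi'|\le\pi/2$, we obtain
\[
\E\int_0^T\frac{\varepsilon|\zeta_s|^2}{\varepsilon^2+D_s^2}\,ds\le\pi(2M+a).
\]
By the Cauchy--Schwarz inequality,
\[
\|\zeta\|_1^2\le\pi(2M+a)\,\E\int_0^T\frac{\varepsilon^2+D_s^2}{\varepsilon}\,ds
=\pi(2M+a)\Bigl(\varepsilon T+\frac{\|D\|_2^2}{\varepsilon}\Bigr).
\]
Taking the infimum over $\varepsilon$ gives \eqref{inter}.
\end{proof}

\begin{Theorem}[{Kharroubi, Ma, Pham and Zhang \cite[Theorem 3.1]{KMPZ}}]
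\label{main}
Assume {\rm(H2)}. Then \eqref{bsde}--\eqref{cons} has exactly one minimal
solution $(Y,Z,U,K)$ with $K$ predictable. Almost surely $Y^n_t\uparrow Y_t$ for
all $t$. In $\LL^2_{\mathbb F}(0,T)$, $Y^n\to Y$ strongly and $K^n\to K$ weakly.
Furthermore,
\[
\|Z^n-Z\|_p+\|U^n-U\|_p\longrightarrow0\qquad\mbox{for every }p\in[1,2).
\]
If $h(u,e)=-u$, all this holds under {\rm(H1)}, and $(Y,Z,\bar K)$, with $\bar K$
given by \eqref{Kbar}, is the unique minimal solution of \eqref{neg}. In
particular, the two problems have the same minimal $Y$.
\end{Theorem}

\begin{proof}
By Section \ref{secneg}, the assertions about $h(u,e)=-u$ follow from the others.
Fix a solution $(\tilde Y,\tilde Z,\tilde U,\tilde K)$, and let $\tilde V$ be the
associated jump size. Constants $C$ below do not depend on $n$ or $m$. With
$f^n_s=f(s,Y^n_s,Z^n_s)$, the penalized equation can be written
\begin{equation}\label{Kn}
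K^n_t=Y^n_0-Y^n_t-\int_0^tf^n_s\,ds+\int_0^t\langle Z^n_s,dW_s\rangle
+\int_0^t\!\!\int_EV^n_s(e)\,\mu(ds,de).
\end{equation}

\emph{Step 1. Convergence of $Y^n$ and $V^n$.} Lemma \ref{comp} gives
\[
Y^0\le Y^n\le Y^{n+1}\le\tilde Y,\qquad
Y^0_-+V^0\le Y^n_-+V^n\le Y^{n+1}_-+V^{n+1}\le\tilde Y_-+\tilde V.
\]
Thus $\|Y^n\|_{\Sc}\le C$, and $Y^n$ increases to an optional process $Y$ with
$|Y|\le|Y^0|+|\tilde Y|$ and $Y_T=\xi$. By dominated convergence,
$\|Y^n-Y\|_2\to0$, and the two monotone sequences $(Y^n_-+V^n)$ and $(Y^n_-)$
converge in $\LL^2(\tilde\mu)$. Their difference $V^n$ therefore converges in
$\LL^2(\tilde\mu)$ to some $V$.

\smallskip
\emph{Step 2. Bounds on $Z^n$ and $K^n$.} By \eqref{Kn}, $Y^n$ has the form
\eqref{semi} with $\zeta=Z^n$ and a finite variation part $A^n$ such that
\[
\TV(A^n)\le K^n_T+B_n,\qquad
B_n:=\int_0^T|f^n_s|\,ds+\int_0^T\!\!\int_E|V^n_s(e)|\,\mu(ds,de).
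\]
Step 1 and \eqref{mu} give $\|B_n\|_2\le C(1+\|Z^n\|_2)$. Then \eqref{Kn} at
$t=T$ gives $\|K^n_T\|_2\le C(1+\|Z^n\|_2)$. Hence
$\|Z^n\|_2^2\le C(1+\|Z^n\|_2)$ by \eqref{energy}, and so
\begin{equation}\label{bound}
\|Z^n\|_2+\|f^n\|_2+\|K^n_T\|_2+\|\TV(A^n)\|_2\le C.
\end{equation}

\smallskip
\emph{Step 3. Convergence of $Z^n$.} Apply \eqref{inter} to $D=Y^n-Y^m$. In view
of \eqref{bound},
\begin{equation}\label{cauchy}
\|Z^n-Z^m\|_1^2\le C\|Y^n-Y^m\|_2.
\end{equation}
So $Z^n$ converges in $\LL^1(W)$ to some $Z$, and $f^n\to f(\cdot,Y,Z)$ in
$\LL^1_{\mathbb F}(0,T)$. On a finite measure space, a sequence that is bounded
in $L^2$ and converges in $L^1$ has its limit in $L^2$ (Fatou), converges in
$L^p$ for $1\le p<2$ (H\"older), and converges weakly in $L^2$ (bounded functions
are dense). This applies to $(Z^n)$ and $(f^n)$.

\smallskip
\emph{Step 4. The process $K$ and the paths of $Y$.} Define
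\begin{equation}\label{K}
K_t=Y_0-Y_t-\int_0^tf(s,Y_s,Z_s)\,ds+\int_0^t\langle Z_s,dW_s\rangle
+\int_0^t\!\!\int_EV_s(e)\,\mu(ds,de).
\end{equation}
Then $K_0=0$ and $\|K_T\|_2<\infty$. The right-hand side of \eqref{Kn} is a
linear function of $(Y^n_0,Y^n,f^n,Z^n,V^n)$, bounded for the $L^2$ norms, and
each argument converges at least weakly. Hence $K^n\to K$ weakly in
$\LL^2_{\mathbb F}(0,T)$.

By Mazur's lemma there are finite convex combinations
$\hat Z^n=\sum_{j\ge n}\alpha_{nj}Z^j$ with $\|\hat Z^n-Z\|_2\to0$. Take the same
combinations of the identities \eqref{Kn}; this preserves the limits of $Y^n_t$,
$f^n$ and $V^n$. By Doob's inequality and \eqref{mu}, along a subsequence the
three integrals converge uniformly in $t$, a.s., to those in \eqref{K}. Along
this subsequence,
\[
\sum_{j\ge n}\alpha_{nj}K^j_t\longrightarrow K_t
\qquad\mbox{for all }t\in[0,T],\mbox{ a.s.}
\]
As a pointwise limit of continuous, adapted, nondecreasing processes, $K$ is
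predictable and nondecreasing.

It follows from \eqref{K} that $Y$ has left and right limits, and that
$Y_{t+}-Y_t=K_t-K_{t+}\le0$ for $t<T$. On the other hand,
$Y_{t+}\ge Y^n_{t+}=Y^n_t$ for every $n$, so $Y_{t+}\ge Y_t$. Thus $Y$ and $K$
are c\`adl\`ag, $Y\in\Sc$ and $K\in\Ac$.

\smallskip
\emph{Step 5. Constraint, minimality and uniqueness.} Put
$U=V+c(\cdot,Y_-,Z,\cdot)\in\LL^2(\tilde\mu)$. Then \eqref{K} and $Y_T=\xi$ give
\eqref{bsde}. Since $c$ is Lipschitz and a c\`adl\`ag path has at most countably
many jumps, Steps 1 and 3 give $\|U^n-U\|_p\to0$ for $1\le p<2$. By
\eqref{bound},
\[
\E\int_0^T\!\!\int_Eh^-(U_s(e),e)\,\lambda(de)\,ds
\le\frac1n\,\E K^n_T+k\|U^n-U\|_1\longrightarrow0,
\]
which proves \eqref{cons}. By Lemma \ref{comp}, the first component of any
solution dominates every $Y^n$, and hence $Y$. So $(Y,Z,U,K)$ is minimal.

Any other minimal solution has the same first component. Let $(Y,Z',U',K')$ be
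one with $K'$ predictable, and put $V'=U'-c(\cdot,Y_-,Z',\cdot)$. Subtracting the
two equations shows that the square integrable martingale
\[
\int_0^t\langle Z_s-Z'_s,dW_s\rangle
+\int_0^t\!\!\int_E\bigl(V_s(e)-V'_s(e)\bigr)\tilde\mu(ds,de)
\]
equals $K_t-K'_t$ plus an integral with respect to $ds$. It is thus predictable
and of finite variation, and so it vanishes \cite[Corollary I.3.16]{JS}. By the
isometry, $Z=Z'$ and $V=V'$. Therefore $U=U'$ and $K=K'$.
\end{proof}

\begin{Remark}
The proof gives a little more than the statement. The jump sizes $V^n$ converge
in $\LL^2(\tilde\mu)$, and so does $U^n$ when $c$ does not depend on $z$. Also,
letting $m\to\infty$ in \eqref{cauchy} and using H\"older's inequality with
\eqref{bound},
\[
\|Z^n-Z\|_p\le C\,\|Y^n-Y\|_2^{1/p-1/2},\qquad1\le p<2.
\]
\end{Remark}

\begin{Remark}
The finiteness of $\lambda$, which is assumed in \cite{KMPZ}, is used in
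\eqref{mu}, in Lemma \ref{comp} and in Step 1. We make no claim about the
extension to infinite intensity treated in \cite{KP}.
\end{Remark}

\end{document}
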